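\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mdframed,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\I{\mathbf{I}}
\def\M{\mathbf{M}}

\begin{document}
\title{$\epsilon$-Approximate Coded Matrix Multiplication Approaches the MDS Threshold with Logarithmic Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each of $P$ workers holds a linearly encoded $1/m$ fraction of two real matrices. Exact recovery of the product takes $2m-1$ workers. Jeong, Devulapalli, Cadambe and Calmon showed that $m$ workers suffice for error $\epsilon$, and asked for numerically stable codes of this kind. We construct such codes. For fixed $\delta>0$ and $P=O(m)$, any $(1+\delta)m$ workers recover the product using $O(\log(m/\epsilon))$ bits of precision, which is optimal in order. More generally, at recovery threshold $m+t$ with at least $2t+1$ stragglers, the optimal precision is $\frac{m}{t+1}\log\frac1\epsilon$ up to a factor $O(\log^2m)$, and up to a constant factor when $\log\frac1\epsilon\ge\log^2m$. The converse covers all linear encoders of the $m$ blocks and arbitrary decoders. The codes are evaluation codes on a Riemann surface whose sheets are glued along an expander graph. They also show that approximation lowers the recovery threshold for sums of multilinear terms of every degree.
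\end{abstract}

\section{Introduction}
A coded computing scheme adds redundancy to a distributed computation so that the result can be assembled without the slowest workers. Over the real numbers it has two costs: the number of workers that must respond, called the recovery threshold, and the precision at which they must compute. This paper determines how the two trade off for approximate matrix multiplication.

Let each worker store a $1/m$ fraction of $\A$ and of $\B$. MatDot codes recover $\A\B$ from any $2m-1$ workers, and this is optimal for exact recovery with linear codes \cite{matdot,yu2020}. A maximum distance separable (MDS) storage code needs only $m$. Jeong et al.\ \cite{jeong} closed this gap by permitting an error $\epsilon>0$: a MatDot code with evaluation points near zero has threshold $m$.

That code is very ill-conditioned. Wang, Jia and Jafar \cite{wang} argued that it needs $m$ times as many digits as it delivers. In the experiments of \cite{jeong}, a classifier trained with it drops from $91\%$ test accuracy at $m=5$ to about $45\%$ at $m=20$. The paper \cite{jeong} leaves two theoretical questions open. Can $\epsilon$-approximate codes be numerically stable? Does approximation also help for polynomials of higher degree?

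\subsection{Summary of Results}
We answer the first question. At threshold exactly $m$, with even one straggler, every linear code needs $m\log\frac1{3\epsilon}$ bits. A small slack changes this completely. At threshold $(1+\delta)m$ with $P=O(m)$ workers, our codes amplify noise by a factor polynomial in $m/\epsilon$, for every straggler pattern. They use real scalar coefficients and the same storage, worker computation and download dimensions as MatDot codes. Theorem~\ref{thm:main} gives nearly matching bounds for all thresholds between $m$ and $2m-1$.

For the second question we consider a sum of $m$ values of a $d$-linear map. With enough workers its exact threshold is $d(m-1)+1$. We achieve $(d-1)(m-1)+1$ for every $\epsilon>0$, and $(d-1+\delta)m$ with logarithmic precision (Theorem~\ref{thm:degree}).

\subsection{Related Work}
The closest works are \cite{jeong} and \cite{wang}. The analysis in \cite{wang} concerns approximate MatDot codes, under independence assumptions and in a limit of large base. Our converse confirms its conclusion for all linear codes at threshold $m$. Kiani and Draper \cite{kiani} extend \cite{jeong} to successive approximation. Tang et al.\ \cite{tang} trade precision for threshold when the entries are bounded integers. The precision cost of approximate bilinear formulas goes back to Bini, Lotti and Romani \cite{bini}, and Liu \cite{liu} recently characterized it for formulas of fixed size. Here the size grows, and one set of products must serve exponentially many straggler patterns.

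For exact recovery, Fahim and Cadambe \cite{fahim} and Ramamoorthy and Tang \cite{rama} obtain condition numbers $P^{O(s)}$ with $s$ stragglers. These bounds are at least exponential when a constant fraction of the workers straggle, and the thresholds are at least $2m-1$. We know of no earlier code with polynomial noise amplification at threshold $(2-\Omega(1))m$ that tolerates a constant fraction of stragglers.

Our construction draws on several known ideas. Algebraic curves are used in coded multiplication over finite fields to reduce the field size \cite{fidalgo,lixing}; we use them to improve conditioning. One of our encoders has Lagrange form \cite{lagrange} and the other has Cauchy form, as in cross subspace alignment \cite{csa}. Transferring a spectral gap from a graph to a surface is due to Buser and Brooks \cite{buser,brooks}. Interpolation by H\"ormander's $\bar\partial$-estimate \cite{hormander} is a standard method; see \cite{schuster} for Riemann surfaces.

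\section{System Model and Problem Statement}
\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. The symbols $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ are the sum and the maximum of the absolute values of the entries. The letter $C$ denotes a positive constant that may change between occurrences. It is absolute, except that it may depend on the degree $d$ where one is present.

\subsection{System Model}
We use the model of \cite{jeong} with the MatDot partition, and add finite precision. Let $m\ge2$. The inputs $\A,\B\in\R^{n\times n}$ are scaled so that $\|\A\|_F,\|\B\|_F\le1$. Split $\A$ into $m$ equal column blocks and $\B$ into $m$ equal row blocks, so that $\A\B=\sum_j\A_j\B_j$. We assume $n\ge m^2$, which is used only in the converse.

A \emph{code} consists of vectors $\alpha_i,\beta_i\in\R^m$ for $i\in[P]$. Worker $i$ receives
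\[
\widetilde\A_i=\sum_j\alpha_i[j]\A_j,\qquad \widetilde\B_i=\sum_j\beta_i[j]\B_j .
\]
The largest possible entry of $\widetilde\A_i\widetilde\B_i$ is $\|\alpha_i\|\|\beta_i\|$. A worker with $b$ \emph{bits of precision} returns $\widetilde\A_i\widetilde\B_i+\mathbf E_i$, where $\mathbf E_i$ is arbitrary subject to
\[
\|\mathbf E_i\|_{\max}\le2^{-b}\|\alpha_i\|\|\beta_i\| .
\]

\subsection{Optimal Precision}
A code is an \emph{$(\epsilon,b)$-code with threshold $K$} if, for every $S\subseteq[P]$ of size $K$, some function of the outputs of $S$ is always within $\epsilon$ of $\A\B$ in every entry. This decoder need not be linear. Let $b^*(m,K,P,\epsilon)$ be the infimum of the $b$ for which such a code exists.

The next lemma is an instance of Smolyak's principle in optimal recovery \cite{recovery}.

\begin{lemma}\label{lem:linear}
A code is an $(\epsilon,b)$-code with threshold $K$ if and only if every $S$ of size $K$ has real weights $w_i$ with
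\begin{equation}\label{eq:criterion}
\Big\|\I-\sum_{i\in S}w_i\alpha_i\beta_i^T\Big\|+2^{-b}\sum_{i\in S}|w_i|\|\alpha_i\|\|\beta_i\|\le\epsilon .
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:converse}. We call the second sum in \eqref{eq:criterion} the \emph{noise amplification}.

\subsection{Summary of Main Result}
\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $0\le t\le m-1$, $P\ge m+t$ and $0<\epsilon\le1/4$. Put $b^*=b^*(m,m+t,P,\epsilon)$.

\textbf{(Achievability -- Theorem~\ref{thm:ach})}
\begin{equation}\label{eq:upper}
b^*\le\frac{C}{t+1}\left(m\log\frac1\epsilon+P\log P\cdot\min\Big\{\log P,\frac m{t+1}\Big\}\right).
\end{equation}

\textbf{(Converse -- Theorem~\ref{thm:con})} We have $b^*\ge\log\frac m{2\epsilon}$. If $P\ge m+3t+1$, then also
\[
b^*\ge\frac m{4t+2}\log\frac1{3\epsilon}.
\]
\end{theorem}
\end{mdframed}

\begin{corollary}
Fix $\rho>1$ and suppose in addition that $P\le\rho m$.
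\begin{enumerate}
\item If $t=\lfloor\delta m\rfloor$ for a fixed $\delta\in(0,1)$, then $b^*=\Theta(\log(m/\epsilon))$.
\item If $P\ge m+3t+1$, then $b^*$ is within a factor $O(\log^2m)$ of $\frac m{t+1}\log\frac1\epsilon$. It is within a constant factor when $\log\frac1\epsilon\ge\log^2m$.
\end{enumerate}
The implied constants depend only on $\rho$ and, in the first part, on $\delta$.
\end{corollary}

\section{Theoretical Characterization of $b^*$}
\subsection{Expander MatDot Codes}
We first build the surface on which the evaluation points lie. Expanders of bounded degree exist on every number of vertices \cite{hlw}, and their edges can be properly colored with boundedly many colors. So there are absolute constants $D$ and $\gamma>0$ with the following property. For every $N\ge1$, some graph on $[N]$ is a union of $D$ matchings and satisfies
\begin{equation}\label{eq:expander}
\sum_{\text{edges }\{\mu,\nu\}}(y_\mu-y_\nu)^2\ge\gamma\sum_\nu(y_\nu-\bar y)^2\qquad(y\in\R^N),
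\end{equation}
where $\bar y$ is the mean of $y$.

\begin{construction}[Surface with $N$ sheets and $J$ layers]\label{con:surface}
Take $N\le P$ copies of the Riemann sphere, called sheets, each with coordinate $x$. For $j\in[J]$ and $a\in[D]$, cut every sheet along the two slits
\[
\{x:\ e^{j+1/3}\le|x|\le e^{j+2/3},\ \arg x=\pm a\pi/(D+1)\}.
\]
Along each of these slits, glue two sheets crosswise if they are paired by the $a$-th matching, and close the cut on unpaired sheets. Call the resulting surface $X$.

Let $\Lambda=\lceil P/N\rceil$. Assign to the workers distinct points $p_1,\dots,p_P\in X$ whose coordinates $x_i=x(p_i)$ lie in $\{1+1/\Lambda,1+2/\Lambda,\dots,2\}$.
\end{construction}

The surface $X$ is compact and connected, and $x$ has degree $N$ on it. All ramification is simple and lies over ends of slits. Complex conjugation on each sheet defines an antiholomorphic involution $p\mapsto\bar p$ that fixes every $p_i$. Let $\Pi(x)$ be the monic polynomial with a simple zero at each branch value. It is real and has degree at most $4DJ$. If $N=1$ then $\Pi=1$.

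Put $R=\Lambda e^{J+1}$. With absolute constants $C_0,c_0>0$ from Lemma~\ref{lem:potential} below, put
\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}0&\text{if }N=1,\\ C_0\Lambda\min\{\log P,\ \sqrt N e^{-c_0J}\}&\text{if }N>1.\end{cases}
\end{equation}
Both the encoders and the decoders come from the following lemma, proved in Appendix~\ref{app:interp}.

\begin{lemma}\label{lem:interp}
Let $S$ be any set of $hN$ workers, where $h\ge0$ is an integer, and let $c\in[-1,1]^N$. There is a meromorphic function $g$ on $X$ with $g(\bar p)=\overline{g(p)}$ and the following properties.
\begin{enumerate}
\item[(a)] Where $x\ne\infty$, the form $g\,dx$ is holomorphic except for at most simple poles at the $p_i$, $i\in S$.
\item[(b)] For an absolute constant $C_1\ge1$, on sheet $\nu$ and for $|x|\ge4R$,
\[
|x^{h-J+1}g-c_\nu|\le C_1\sqrt N e^{2\sigma}R\,(2R/|x|)^J .
\]
\item[(c)] The residues of $g\,dx$ at the $p_i$ have absolute value at most $Q=\exp(C(\Lambda\log P+J^2))$. If $S$ is empty, then $|g(p_i)|\le Q$ for all $i\in[P]$.
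\end{enumerate}
\end{lemma}

The lemma does not require $S$ to be spread evenly over the sheets. Write $g_\mu$ for the function given by $S=\emptyset$ and the $\mu$-th unit vector $c$. Write $g_S$ for the function given by $S$ and $c=(1,\dots,1)$.

\begin{construction}[Expander MatDot codes]\label{con:code}
Put $d=2$; larger $d$ is used in Section~\ref{sec:degree}. Define
\begin{gather*}
L=\lceil m/N\rceil,\qquad T=\deg\Pi+J-1,\\
k=(d-1)(L-1)+dT+1,\qquad h=k+J-1,\\
\xi=\frac{\epsilon}{2^{d+2}LN^2},\qquad \Gamma=4R\Big(\frac{C_1\sqrt Ne^{2\sigma}R}{\xi}\Big)^{1/J}.
\end{gather*}
For $l\in[L]$ let $z_l=\Gamma(1+l/L)$, and let $\ell_l$ be the polynomial of degree $L-1$ that equals $1$ at $z_l$ and $0$ at the other $z_{l'}$. Label the $m$ blocks by distinct pairs $(l,\mu)\in[L]\times[N]$. The $(l,\mu)$ entries of $\alpha_i$ and $\beta_i$ are the values at $p_i$ of
\begin{equation}\label{eq:enc}
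\mathsf a_{l,\mu}=\ell_l(x)\,\frac{\Pi(x)g_\mu}{\Pi(z_l)z_l^{J-1}},\qquad
\mathsf b_{l,\mu}=\frac{z_l^k}{z_l-x}\,\frac{\Pi(x)g_\mu}{\Pi(z_l)z_l^{J-1}} .
\end{equation}
The master takes any set $S$ of $hN$ responding workers and adds their outputs with weights $w_i=\Res_{p_i}(g_S\,dx)$.
\end{construction}

All these coefficients are real, and the encoders do not depend on $S$.

\begin{theorem}\label{thm:ach}
Under the hypotheses of Theorem~\ref{thm:main}, $N$ and $J$ can be chosen so that Construction~\ref{con:code} is an $(\epsilon,b)$-code with threshold $m+t$, with $b$ at most the right side of \eqref{eq:upper}.
\end{theorem}
The proof is in Appendix~\ref{app:ach}.

\begin{remark}
In floating-point arithmetic with unit roundoff $u$ and no overflow or underflow, rounding in the encoder, the workers and the decoder changes the result by at most $O((n+P)u)$ times the noise amplification, provided $(n+P)u$ is small. So a mantissa of $b+O(\log(nP))$ bits suffices for the whole computation.
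\end{remark}

\subsection{An insight behind Expander MatDot Codes}
Take one sheet and $m$ responding workers. Then we may use $g_\mu=1$ and $g_S=1/\prod_{i\in S}(x-x_i)$. The residue theorem shows that the master obtains
\[
\sum_{l=1}^m\frac{z_l^m}{\prod_{i\in S}(z_l-x_i)}\,\A_l\B_l .
\]
Each weight is close to $1$ when $z_l\gg m/\epsilon$, since from far away all sets $S$ look alike. The price is the factor $z_l^m$ in the encoder.

With $N$ separate codes of $m/N$ blocks each, the exponent would fall to $m/N$. But the stragglers could then erase one of the codes entirely. Gluing the sheets lets the workers on one sheet stand in for those on another, at a cost of $O(NJ)$ in the threshold.

The numerical cost of this substitution is governed by the electrostatic potential of unit charges placed at the responding workers. Expansion keeps the potential differences between sheets below $O(\Lambda\log P)$. With $N$ proportional to $m$, the corresponding loss is polynomial. Further layers make these differences decay before they reach the points $z_l$, which gives the nearly optimal dependence on $t$.

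\subsection{Converse}
\begin{theorem}\label{thm:con}
Let $0<\epsilon\le1/4$ and $t\ge0$. Every $(\epsilon,b)$-code with threshold $m+t\le P$ has $b\ge\log\frac m{2\epsilon}$. If $P\ge m+3t+1$, then $b\ge\frac m{4t+2}\log\frac1{3\epsilon}$. If $t=0$ and $P\ge m+1$, then $b\ge m\log\frac1{3\epsilon}$.
\end{theorem}
The proof is in Appendix~\ref{app:converse}. It shows that the spans of any two groups of $2t+1$ encoding vectors nearly share $t+1$ dimensions, even after other vectors have been projected out. Volumes therefore shrink geometrically.

\begin{remark}
Slack alone does not stabilize the codes of \cite{jeong}. Let $\alpha_i=(1,\lambda_i,\dots,\lambda_i^{m-1})$ with $\lambda_i$ real, and put $a=\lfloor(m-1)/4\rfloor$. The coefficient vector $y$ of $x^a(1-x^2)^a$ has $\|y\|\ge1$ and $|y^T\alpha_i|\le2^{-a}\|\alpha_i\|$. Multiplying the matrix in \eqref{eq:criterion} by $y^T$ shows that the noise amplification is at least $(1-\epsilon)2^a$, at every threshold.
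\end{remark}

\subsection{Approximate Codes for Higher Degrees}\label{sec:degree}
Let $\Phi$ be a $d$-linear map with $d\ge2$, and suppose the master wants $\sum_{j=1}^m\Phi(\mathbf X^1_j,\dots,\mathbf X^d_j)$. By homogenization and polarization, this covers sums of values of any polynomial of degree $d$. Worker $i$ applies $\Phi$ to the combinations $\sum_j\alpha_i^r[j]\mathbf X^r_j$, $r\in[d]$, and decoding is linear. Write
\[
v_i=\alpha_i^1\otimes\dots\otimes\alpha_i^d,\qquad \I_d=\sum_{j=1}^m e_j^{\otimes d},
\]
where the $e_j$ are the unit vectors. The code is \emph{exact} with threshold $K$ if any $K$ of the $v_i$ contain $\I_d$ in their span. It is an $(\epsilon,b)$-code with threshold $K$ if every $S$ of size $K$ has weights with
\begin{equation}\label{eq:criteriond}
\Big\|\I_d-\sum_{i\in S}w_iv_i\Big\|_1+2^{-b}\sum_{i\in S}|w_i|\prod_{r=1}^d\|\alpha_i^r\|\le\epsilon .
\end{equation}
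For $d=2$ this implies \eqref{eq:criterion}. We use Construction~\ref{con:code} with the given $d$, taking $\alpha_i^1=\dots=\alpha_i^{d-1}=\alpha_i$ and $\alpha_i^d=\beta_i$.

\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item[(a)] Let $0\le t\le m-1$, $0<\epsilon\le1/4$ and $P\ge K=(d-1)(m-1)+1+t$. For suitable $N$ and $J$, this code is an $(\epsilon,b)$-code with threshold $K$, with $b$ at most the right side of \eqref{eq:upper} and $C$ depending only on $d$.
\item[(b)] If $P\ge2dm$, the least threshold of an exact code is $d(m-1)+1$.
\end{enumerate}
\end{theorem}
The two parts are proved in Appendices~\ref{app:ach} and~\ref{app:exact}.

\section{Discussion and Future Work}
Almost all of the factor of two found in \cite{jeong} is compatible with polynomial noise amplification, while threshold $m$ itself is not. The gain is in the number of workers that must respond. It is not a gain in stored bits: by Theorem~\ref{thm:con}, threshold $(1+\delta)m$ still multiplies the word length by $\Omega(1/\delta)$.

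Several questions remain. For moderate $\epsilon$ and $t=o(m)$, our bounds differ by up to a factor $\log^2m$. We do not know whether $(d-1)(m-1)+1$ is the optimal approximate threshold for $d\ge3$. Finally, Lemma~\ref{lem:interp} is an existence statement. Given the encoders, decoding weights can be found from the convex condition \eqref{eq:criterion}. We have not bounded the cost of computing the encoders, optimized the constants, or tested the codes numerically.

\begin{thebibliography}{99}
\bibitem{matdot} S. Dutta, M. Fahim, F. Haddadpour, H. Jeong, V. Cadambe, and P. Grover, ``On the optimal recovery threshold of coded matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{yu2020} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
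\bibitem{jeong} H. Jeong, A. Devulapalli, V. R. Cadambe, and F. Calmon, ``$\epsilon$-approximate coded matrix multiplication is nearly twice as efficient as exact multiplication,'' arXiv:2105.01973.
\bibitem{wang} J. Wang, Z. Jia, and S. A. Jafar, ``Price of precision in coded distributed matrix multiplication: A dimensional analysis,'' arXiv:2105.07567.
\bibitem{kiani} S. Kiani and S. C. Draper, ``Successive approximation coding for distributed matrix multiplication,'' arXiv:2201.03486.
\bibitem{tang} L. Tang, K. Konstantinidis, and A. Ramamoorthy, ``Erasure coding for distributed matrix multiplication for matrices with bounded entries,'' arXiv:1811.02144.
\bibitem{bini} D. Bini, G. Lotti, and F. Romani, ``Approximate solutions for the bilinear form computational problem,'' \emph{SIAM J. Comput.}, vol. 9, 1980.
\bibitem{liu} M. Liu, ``Precision complexity of algebraic computation: From border rank to quantization and dropout,'' arXiv:2612.21447.
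\bibitem{fahim} M. Fahim and V. R. Cadambe, ``Numerically stable polynomially coded computing,'' arXiv:1903.08326.
\bibitem{rama} A. Ramamoorthy and L. Tang, ``Numerically stable coded matrix computations via circulant and rotation matrix embeddings,'' arXiv:1910.06515.
\bibitem{fidalgo} A. Fidalgo-D\'iaz and U. Mart\'inez-Pe\~nas, ``Distributed matrix multiplication with straggler tolerance using algebraic function fields,'' arXiv:2401.13573.
\bibitem{lixing} J. Li, S. Li, and C. Xing, ``Algebraic geometry codes for distributed matrix multiplication using local expansions,'' arXiv:2408.01806.
\bibitem{lagrange} Q. Yu, S. Li, N. Raviv, S. M. M. Kalan, M. Soltanolkotabi, and A. S. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{csa} Z. Jia and S. A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
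\bibitem{buser} P. Buser, ``Cubic graphs and the first eigenvalue of a Riemann surface,'' \emph{Math. Z.}, vol. 162, 1978.
\bibitem{brooks} R. Brooks, ``The spectral geometry of a tower of coverings,'' \emph{J. Differential Geom.}, vol. 23, 1986.
\bibitem{hormander} L. H\"ormander, ``$L^2$ estimates and existence theorems for the $\bar\partial$ operator,'' \emph{Acta Math.}, vol. 113, 1965.
\bibitem{schuster} A. P. Schuster and D. Varolin, ``Interpolation and sampling on Riemann surfaces,'' arXiv:math/0310174.
\bibitem{recovery} C. A. Micchelli and T. J. Rivlin, ``A survey of optimal recovery,'' in \emph{Optimal Estimation in Approximation Theory}, Plenum, 1977.
\bibitem{hlw} S. Hoory, N. Linial, and A. Wigderson, ``Expander graphs and their applications,'' \emph{Bull. Amer. Math. Soc.}, vol. 43, 2006.
\bibitem{demailly} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.
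\bibitem{mz} D. Mirandola and G. Z\'emor, ``Critical pairs for the product Singleton bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}
The area element $dA$, the gradient and the Laplacian are taken in the coordinate $x$. The Dirichlet integral $\int|\nabla f|^2dA$ is conformally invariant, so it is defined on all of $X$. Let $X_0=\{|x|<e^2\}\subset X$ with measure $dA_0=dA$. For $j\in[J]$ let $X_j=\{e^j<|x|<e^{j+1}\}$ with measure $dA_j=dA/|x|^2$.

\begin{lemma}\label{lem:poincare}
For $0\le j\le J$ and real $f\in W^{1,2}(X_j)$ with $dA_j$-mean $\bar f$,
\[
\int_{X_j}(f-\bar f)^2dA_j\le C\int_{X_j}|\nabla f|^2dA .
\]
\end{lemma}
\begin{proof}
Cutting along the slits splits $X_j$ into $N$ copies of one plane domain. Up to dilation, this is one of two fixed domains. Each is connected and is a finite union of Lipschitz domains, so it satisfies the Poincar\'e inequality, and the trace inequality on each side of each slit.

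Let $y_\nu$ and $E_\nu$ be the mean and the Dirichlet integral of $f$ on copy $\nu$. The squared $L^2$ norms of $f-y_\nu$ on that copy and on the sides of its slits are then at most $CE_\nu$. If $\{\mu,\nu\}$ is an edge, the traces from the two copies agree on a glued side. Hence $(y_\mu-y_\nu)^2\le C(E_\mu+E_\nu)$. Summing over edges and using \eqref{eq:expander} gives $\sum_\nu(y_\nu-\bar f)^2\le C\sum_\nu E_\nu$, which proves the lemma.
\end{proof}

The next proof uses Stampacchia's truncation method and a Saint-Venant energy estimate.

\begin{lemma}\label{lem:potential}
Let $F$ be a smooth real function on $X$, supported in $2.2\le|x|\le2.5$, with $|F|\le C\Lambda$ and with sum zero on every fiber of $x$. Then $\Delta H=F$ has a smooth solution on $X$ such that $|H|\le C\Lambda\log P$ everywhere, and $|H|\le\sigma$ for $|x|\ge e^{J+1}$. Here $\sigma$ is given by \eqref{eq:sigma} with suitable $C_0,c_0$.
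\end{lemma}
\begin{proof}
If $N=1$ then $F=0$, and we take $H=0$. In general a solution exists because $\int F\,dA=0$. Its sum over fibers is a bounded function on the sphere, harmonic away from finitely many points, and hence constant. Normalize this constant to zero. Then $H$ has mean zero on every $X_j$. Since
\[
\int_X|\nabla H|^2dA=-\int FH\,dA\le C\Lambda\sqrt N\,\|H\|_{L^2(X_0)},
\]
Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:energy}
\int_X|\nabla H|^2dA+\int_{X_0}H^2dA\le C\Lambda^2N .
\end{equation}

\emph{Uniform bound.} By \eqref{eq:energy}, for some $\lambda_0=C\Lambda$ the set $\{H>\lambda_0\}$ occupies at most half of the area of $X_0$. For $\lambda\ge\lambda_0$ put $f=\max(H-\lambda,0)$ and $\psi(\lambda)=\int_{X_0}f^2dA$. Since $f$ vanishes on half of $X_0$, Cauchy--Schwarz gives $\psi(\lambda)\le2\int_{X_0}(f-\bar f)^2dA$. Therefore
\[
\psi(\lambda)\le C\int_X|\nabla f|^2dA=-C\int Ff\,dA\le C\Lambda\int_{X_0}f\,dA=-\tfrac12C\Lambda\,\psi'(\lambda).
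\]
It follows that $\psi(\lambda)\le C\Lambda^2N\exp(-(\lambda-\lambda_0)/(C\Lambda))$. Thus $\psi(\lambda_1)\le\Lambda^2$ for some $\lambda_1\le C\Lambda\log P$.

If $|x(p)|\le2.5$, the unit disc about $p$ lies in $X_0$ and meets no slit, because $3.5<e^{4/3}$. As $|\Delta H|\le C\Lambda$, the value $H(p)$ exceeds the mean of $H$ on this disc by at most $C\Lambda$. So
\[
H(p)\le\lambda_1+C\sqrt{\psi(\lambda_1)}+C\Lambda\le C\Lambda\log P .
\]
On the rest of $X$ the function $H$ is harmonic, and the maximum principle gives the same bound. The same argument applies to $-H$.

\emph{Decay.} Let $E(j)$ be the Dirichlet integral of $H$ over $|x|>e^j$. For $j\in[J]$, let $\chi$ equal $0$ for $|x|\le e^j$, equal $\ln|x|-j$ on $X_j$, and equal $1$ for $|x|\ge e^{j+1}$. Since $H$ is harmonic on the support of $\chi$, we have $\int\nabla H\cdot\nabla(\chi H)\,dA=0$. Cauchy--Schwarz and Lemma~\ref{lem:poincare} now give
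\[
E(j+1)\le\int\chi|\nabla H|^2dA\le\int_{X_j}\frac{|H|\,|\nabla H|}{|x|}\,dA\le C\big(E(j)-E(j+1)\big).
\]
So $E(j)$ decreases geometrically. By \eqref{eq:energy} and Lemma~\ref{lem:poincare}, $\int_{X_J}H^2dA_J\le C\Lambda^2Ne^{-2c_0J}$ for an absolute $c_0>0$.

In the coordinate $\ln x$, each point with $|x|=e^{J+5/6}$ is the center of an open disc of radius $1/6$ in $X_J$ that meets no slit. The mean value property gives $|H|\le C\Lambda\sqrt Ne^{-c_0J}$ at these points. The maximum principle extends this bound to all larger $|x|$.
\end{proof}

We use H\"ormander's estimate in the following form (see \cite{hormander} and \cite[Ch.~VIII, \S6]{demailly}). Let $Y$ be an open Riemann surface with a locally biholomorphic map $x:Y\to\mathbb C$. Let $\varphi$ be smooth on $Y$ with $\Delta\varphi>0$. For every smooth compactly supported $v$ there is a smooth $u$ with $\partial u/\partial\bar x=v$ and
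\begin{equation}\label{eq:hormander}
\int_Y|u|^2e^{-\varphi}dA\le4\int_Y\frac{|v|^2}{\Delta\varphi}\,e^{-\varphi}dA .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
\emph{Step 1: the weight.} Let $W_\nu(x)=\prod(x-x_i)$, where the product runs over the workers of $S$ on sheet $\nu$. It has at most $\Lambda$ factors. Put $G_0=\frac1N\sum_\nu\ln|W_\nu|$. Fix a smooth function $\chi_0(x)$ equal to $1$ for $|x|\le2.2$ and to $0$ for $|x|\ge2.5$. On sheet $\nu$ put $G_1=\chi_0\cdot(\ln|W_\nu|-G_0)$.

Let $F=-\Delta G_1$ on $2.2\le|x|\le2.5$, and $F=0$ elsewhere. This $F$ satisfies the hypotheses of Lemma~\ref{lem:potential}. With the resulting $H$, put $G=G_0+G_1+H$. Then $G$ is harmonic away from the points of $S$ and the points at infinity. Moreover,
\begin{align}
G&=\ln|W_\nu|+H&&\text{on sheet $\nu$, for }|x|\le2.2,\label{eq:near}\\
\big|G-h\ln|x|\big|&\le\sigma+C&&\text{for }|x|\ge R.\label{eq:far}
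\end{align}
For \eqref{eq:far} we used $|G_0-h\ln|x||\le Ch/|x|$ and $h\le\Lambda\le R$.

Let $Y$ be $X$ without the points of $S$, the ramification points and the points at infinity. On $Y$ put $\varphi=\ln(1+|x|^2)-2G$, so that $\Delta\varphi=4/(1+|x|^2)^2$.

\emph{Step 2: the function.} Let $\zeta(x)$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$, with $|\nabla\zeta|\le C/R$. On sheet $\nu$ put $\tilde g=c_\nu\zeta x^{J-1-h}$. This is smooth on $Y$, since all slits lie in $|x|<R$. Apply \eqref{eq:hormander} to $v=\partial\tilde g/\partial\bar x$, which is supported in $R\le|x|\le2R$. By \eqref{eq:far}, the integrand on the right is at most $Ce^{2\sigma}(2R)^{2J-2}$. Hence
\begin{equation}\label{eq:L2}
\int_Y|u|^2\frac{e^{2G}}{1+|x|^2}\,dA\le CNe^{2\sigma}(2R)^{2J}.
\end{equation}
The function $g=\tilde g-u$ is holomorphic on $Y$, and $g=-u$ for $|x|<R$.

\emph{Step 3: property (a).} Near a ramification point the weight in \eqref{eq:L2} is bounded below. So $g\,dx$ is a square-integrable holomorphic form on a punctured disc, and it extends holomorphically. By \eqref{eq:near}, $gW_\nu$ is square integrable on the disc $|x|<2.2$ of sheet $\nu$, so it also extends holomorphically. This proves (a).

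\emph{Step 4: property (b).} On the part $|x|>2R$ of a sheet, expand $x^hu=\sum_{q\in\mathbb Z}a_qx^{-q}$. By \eqref{eq:far} and \eqref{eq:L2},
\[
\int_{|x|>2R}|x^hu|^2\frac{dA}{|x|^2}\le CZ^2,\qquad Z=\sqrt Ne^{2\sigma}(2R)^J .
\]
Distinct powers of $x$ are orthogonal on circles. So $a_q=0$ for $q\le0$, and $|a_q|\le C\sqrt q\,Z(2R)^q$ for $q\ge1$. For $|x|\ge4R$, summing the series gives $|x^hu|\le CZR/|x|$. Since $x^{h-J+1}g-c_\nu=-x^{1-J}\cdot x^hu$, this proves (b). It also shows that $g$ is meromorphic at infinity.

\emph{Step 5: property (c).} Both $\sigma$ and $\sup|H|$ are at most $C\Lambda\log P$, and $J\ln(2R)\le C(J^2+\Lambda)$. By \eqref{eq:near}, \eqref{eq:L2} and the mean value inequality,
\[
|gW_\nu|\le\exp(C(\Lambda\log P+J^2))\qquad\text{on sheet $\nu$, for }|x|\le2 .
\]
If $S$ is empty then $W_\nu=1$. For $i\in S$, the residue at $p_i$ is $(gW_\nu)(p_i)/W_\nu'(x_i)$, and $|W_\nu'(x_i)|\ge\Lambda^{-\Lambda}$. This proves (c).

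Finally, replace $g(p)$ by $\frac12\big(g(p)+\overline{g(\bar p)}\big)$. This preserves (a)--(c), because $c$ is real and $\bar p_i=p_i$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:ach} and Theorem~\ref{thm:degree}(a)}\label{app:ach}
We verify \eqref{eq:criteriond} for general $d$; Theorem~\ref{thm:ach} is the case $d=2$. Assume for now that $J\le L$ and $hN\le K$. Fix a set $S$ of $hN$ workers. Any further responding workers get weight zero.

\emph{Step 1: the residue identity.} For labels $(l_1,\mu_1),\dots,(l_d,\mu_d)$ consider the form
\[
\Omega=\mathsf a_{l_1,\mu_1}\cdots\mathsf a_{l_{d-1},\mu_{d-1}}\,\mathsf b_{l_d,\mu_d}\,g_S\,dx .
\]
By Lemma~\ref{lem:interp}(a), the finite poles of $g_\mu$ are simple and lie at ramification points, where $\Pi(x)$ vanishes. So $\Pi g_\mu$ is holomorphic where $x\ne\infty$. By Lemma~\ref{lem:interp}(b), $\Pi g_\mu=O(|x|^T)$ and $g_S=O(|x|^{-k})$ at infinity. Since
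\[
(d-1)(L-1)+dT-1-k=-2,
\]
the form $\Omega$ is holomorphic at infinity. Its only possible poles are simple, and they lie at the points of $S$ and at the $N$ points over $z_{l_d}$.

Write $(z_l,\nu)$ for the point over $z_l$ on sheet $\nu$. Define $f_{l,\nu}\in\R^N$ and $\theta_{l,\nu}\in\R$ by
\[
f_{l,\nu}[\mu]=z_l^{1-J}g_\mu(z_l,\nu),\qquad\theta_{l,\nu}=z_l^k\,g_S(z_l,\nu).
\]
The sum of the residues of $\Omega$ over $S$ is the entry of $\sum_{i\in S}w_iv_i$ with the given labels. By the residue theorem, this entry is zero unless $l_1=\dots=l_d$. If all $l_r$ equal $l$, it is
\[
\sum_{\nu=1}^N\theta_{l,\nu}\prod_{r=1}^df_{l,\nu}[\mu_r].
\]

\emph{Step 2: the error.} Since $z_l\ge\Gamma\ge4R$, Lemma~\ref{lem:interp}(b) and the choice of $\Gamma$ give $|\theta_{l,\nu}-1|\le\xi$ and $\|f_{l,\nu}-e_\nu\|_1\le N\xi\le1$. Hence
\[
\|\theta_{l,\nu}f_{l,\nu}^{\otimes d}-e_\nu^{\otimes d}\|_1\le(1+N\xi)^{d+1}-1\le2^{d+1}N\xi .
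\]
Sum over $l$ and $\nu$, and keep only the $m$ labels in use. This gives
\[
\Big\|\I_d-\sum_{i\in S}w_iv_i\Big\|_1\le2^{d+1}LN^2\xi=\epsilon/2 .
\]

\emph{Step 3: the noise amplification.} For $x\in[1,2]$ we have $|\ell_l(x)|\le(2L)^{L-1}$ and $|z_l-x|\ge1$. Also $|\Pi(x)|\le|\Pi(z_l)|$, because the zeros of $\Pi$ have modulus at most $R$ and $z_l\ge4R$. With $Q$ from Lemma~\ref{lem:interp}(c), \eqref{eq:enc} gives
\[
\|\alpha_i\|\le\sqrt m\,(2L)^LQ,\qquad\|\beta_i\|\le\sqrt m\,(2\Gamma)^kQ,\qquad|w_i|\le Q .
\]
Now $J\le L\le\Lambda\le P$ and $k\le CL$. Moreover,
\[
\log(2\Gamma)\le C\Big(\log P+J+\frac{\sigma+\log(1/\epsilon)}J\Big).
\]
So the second term of \eqref{eq:criteriond} is at most $\epsilon/2$ for some
\begin{equation}\label{eq:b}
b\le C\Big(\Lambda(\log P+J)+\frac LJ\Big(\sigma+\log\frac1\epsilon\Big)\Big).
\end{equation}

\emph{Step 4: the parameters.} Put $c_d=(4D+2)d$, so that $dT+J\le c_dJ$. Let $J_0$ be either $1$ or $\lceil c_0^{-1}\ln P\rceil$.

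If $t\ge c_dJ_0$, take $J=J_0$ and $N=\lfloor t/(c_dJ)\rfloor$. Since $N(L-1)\le m-1$,
\[
hN=(d-1)N(L-1)+N(dT+J)\le(d-1)(m-1)+t\le K .
\]
Also $NJ\le m$, so $J\le L$. Finally $NJ\ge t/(2c_d)$, which gives $L/J\le Cm/(t+1)$ and $\Lambda\le CJ_0P/(t+1)$.

If $t<c_dJ_0$, take $N=1$ and $J=\lfloor t/(d+1)\rfloor+1\le m=L$. Then $T=J-1$ and $\sigma=0$, and
\[
hN=(d-1)(m-1)+1+(d+1)(J-1)\le K .
\]
The same two bounds on $L/J$ and on $\Lambda=P$ hold.

In both cases $J\le C\log P$, so \eqref{eq:b} becomes
\[
b\le\frac C{t+1}\Big(J_0P\log P+m\sigma+m\log\frac1\epsilon\Big).
\]
For $J_0=1$, \eqref{eq:sigma} gives $\sigma\le CP\log P/(t+1)$. For the other choice of $J_0$ it gives $\sigma\le C$, because $\Lambda\sqrt N\le2P$. The better of the two choices yields \eqref{eq:upper}.\hfill$\square$

\section{Proofs of Lemma~\ref{lem:linear} and Theorem~\ref{thm:con}}\label{app:converse}
\begin{proof}[Proof of Lemma~\ref{lem:linear}]
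Fix a position in the output matrix, and let $M[j,j']$ be the entry of $\A_j\B_{j'}$ in that position. Then $\M$ is the product of an $m\times(n/m)$ and an $(n/m)\times m$ matrix, each of Frobenius norm at most $1$. So its nuclear norm satisfies $\|\M\|_*\le1$. The desired entry is $\Tr\M$, and worker $i$ reports $\alpha_i^T\M\beta_i+\eta_i$ with $|\eta_i|\le u_i:=2^{-b}\|\alpha_i\|\|\beta_i\|$. The spectral norm is dual to the nuclear norm, so \eqref{eq:criterion} is sufficient.

For necessity, ignore workers with $u_i=0$. Since $n/m\ge m$, the singular value decomposition shows that every $\M$ with $\|\M\|_*\le1$ arises from an $\A$ supported on its first row and a $\B$ supported on its first column. Give the pairs $(\M,\eta)$ the norm $\max\{\|\M\|_*,\max_{i\in S}|\eta_i|/u_i\}$. Let $\mathcal Z$ be the subspace on which all reports from $S$ vanish.

The decoder cannot distinguish a point of the unit ball of $\mathcal Z$ from its negative. So the functional $\Tr\M$ has norm at most $\epsilon$ on $\mathcal Z$. Extend it to all pairs with the same norm, by the Hahn--Banach theorem. The extension agrees with $\Tr\M$ on $\mathcal Z$, so it has the form $\Tr\M-\sum_{i\in S}w_i(\alpha_i^T\M\beta_i+\eta_i)$. Its norm is the left side of \eqref{eq:criterion}.
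\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Rescale so that every nonzero $\alpha_i$ is a unit vector, and put $\kappa=\epsilon2^b$. By Lemma~\ref{lem:linear}, every set $S$ of $m+t$ workers has a matrix $\M_S=\sum_{i\in S}w_i\alpha_i\beta_i^T$ with $\|\I-\M_S\|\le\epsilon$ and noise amplification at most $\kappa$. Taking traces gives $\kappa\ge(1-\epsilon)m$, which proves the first bound.

Put $s=2t+1$ and $r=t+1$. If $m<s$, the second bound follows from the first. So assume $m\ge s$ and $P\ge m+t+s$. For disjoint sets $U,V$ of workers, let $\vol(V\mid U)$ be the $|V|$-dimensional volume spanned by the $\alpha_i$, $i\in V$, after projection orthogonal to all $\alpha_j$, $j\in U$.

\emph{Claim.} If $U,V,V'$ are disjoint, $|V|=|V'|=s$ and $|U|+r\le m$, then
\begin{equation}\label{eq:shrink}
\vol(V'\mid U\cup V)\le(3\epsilon)^r\vol(V'\mid U).
\end{equation}

To prove this, choose a set $U'$ of $m-|U|-r$ further workers. This is possible because $P\ge m+t+s$. The vectors orthogonal to all $\alpha_i$, $i\in U$, and all $\beta_i$, $i\in U'$, form a space $\mathcal Y$ of dimension at least $r$. Let $\pi$ be the projection orthogonal to the $\alpha_i$, $i\in U$. Let $\mathcal F$ and $\mathcal F'$ be the spans of the $\pi\alpha_i$ over $V$ and over $V'$.

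The set $S=U\cup V\cup U'$ has size $m+t$. For $y\in\mathcal Y$ we have $\pi y=y$ and $\pi\M_Sy\in\mathcal F$. So $y$ is within $\epsilon\|y\|$ of $\mathcal F$. In the same way it is within $\epsilon\|y\|$ of $\mathcal F'$.

The projection $y'$ of $y$ onto $\mathcal F'$ therefore has norm at least $\sqrt{1-\epsilon^2}\,\|y\|$, and lies within $2\epsilon\|y\|\le3\epsilon\|y'\|$ of $\mathcal F$. These $y'$ form a subspace of $\mathcal F'$ of dimension at least $r$. Thus the projection orthogonal to $\mathcal F$, restricted to $\mathcal F'$, has $r$ singular values at most $3\epsilon$. Its other singular values are at most $1$. This proves \eqref{eq:shrink}.

Now put $q=\lfloor m/s\rfloor-1$ and take any disjoint sets $V_1,\dots,V_q$ of size $s$. For each unit vector $y$ and any $S$ of size $m+t$,
\[
1-\epsilon\le\|y^T\M_S\|\le\kappa\max_i|y^T\alpha_i| .
\]
So every proper subspace of $\R^m$ is at distance at least $(1-\epsilon)/\kappa$ from some $\alpha_i$. Since $(q+1)s\le m$, we can apply this $s$ times, starting from the span of the vectors in $V_1\cup\dots\cup V_q$. We obtain a set $V'$ of $s$ new workers with
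\[
\Big(\frac{1-\epsilon}\kappa\Big)^s\le\vol(V'\mid V_1\cup\dots\cup V_q)\le(3\epsilon)^{rq}.
\]
The second inequality is \eqref{eq:shrink} applied $q$ times, together with $\vol(V'\mid\emptyset)\le1$. Substituting $\kappa=\epsilon2^b$ and using $1-\epsilon\ge1/3$ gives
\[
b\ge\Big(1+\frac{qr}s\Big)\log\frac1{3\epsilon}.
\]
The coefficient is at least $1+q/2\ge m/(2s)$. For $t=0$ it equals $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}(b)}\label{app:exact}
Encoding each argument by a Lagrange polynomial of degree $m-1$ achieves threshold $d(m-1)+1$ \cite{lagrange}. For the lower bound we use Kneser's theorem for codes, as given by Mirandola and Z\'emor \cite{mz}. For nonzero subspaces $\mathcal U,\mathcal V\subseteq\R^Z$, let $\mathcal U\mathcal V$ be the span of their coordinatewise products. The theorem states that
\[
\dim\mathcal U\mathcal V\ge\dim\mathcal U+\dim\mathcal V-\dim\{y\in\R^Z:\ y\,\mathcal U\mathcal V\subseteq\mathcal U\mathcal V\}.
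\]
The last space is called the stabilizer of $\mathcal U\mathcal V$.

Suppose that an exact code has threshold $K\le d(m-1)$. The $v_i$ span a space of dimension at most $K$. Otherwise, choose a basis among them and expand $\I_d$ in it. A set of $K$ basis vectors that omits one with a nonzero coefficient would not contain $\I_d$ in its span.

Take a finest partition of the indices with $v_i\ne0$ into classes whose spans form a direct sum. If $\I_d$ has a nonzero component in the span of a class, then every set of $K$ workers meets that class. The class then has at least $P-K+1>P/2$ members. Hence $\I_d$ lies in the span of a single class $Z$.

Let $\mathcal U_r=\{(y^T\alpha_i^r)_{i\in Z}:y\in\R^m\}$. It has dimension $m$, since no nonzero $y$ annihilates $\I_d$ in the $r$-th factor. The product $\mathcal U=\mathcal U_1\cdots\mathcal U_d$ has the same dimension as the span of the $v_i$, $i\in Z$. So $\dim\mathcal U\le K$.

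If a nonconstant vector stabilized $\mathcal U$, so would the indicators of its level sets, since they are polynomials in that vector. These level sets would refine the partition. So only constants stabilize $\mathcal U$. The same holds for each partial product $\mathcal U_1\cdots\mathcal U_r$, whose stabilizer is contained in that of $\mathcal U$. Applying Kneser's theorem $d-1$ times gives $K\ge\dim\mathcal U\ge dm-(d-1)$, a contradiction.\hfill$\square$

\end{document}
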